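\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[totalwidth=14cm,totalheight=21cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\title[A direct construction of the CMC foliation]{A direct construction of the constant mean curvature foliation of (2+1)-spacetimes with particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

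\begin{document}

\begin{abstract}
Chen and Tamburelli proved that a convex globally hyperbolic maximal $3$-dimensional spacetime of constant curvature, with cone singularities of angles less than $\pi$ along time-like lines, has a unique foliation by constant mean curvature surfaces. We give a short proof that treats the Minkowski, anti-de Sitter and de Sitter cases together. The surfaces equidistant from one leaf serve as barriers for a definite range of other leaves, and iterating this remark produces them all.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The study of globally hyperbolic maximal $(2+1)$-spacetimes of constant curvature goes back to Mess \cite{Mess}. When the Cauchy surface is closed and has genus at least two, such a spacetime is foliated by surfaces of constant mean curvature, or $H$-surfaces. Andersson, Moncrief and Tromba \cite{AMT} obtained the foliation assuming that one leaf exists, and this assumption was removed in \cite{And,BBZ07,ABBZ}. Chen and Tamburelli \cite{CT} extended the result to convex globally hyperbolic maximal (CGHM) spacetimes with particles, that is, with cone singularities of angles less than $\pi$ along time-like lines. The purpose of this paper is to give a simpler proof of their theorem:

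\begin{teo}\label{main}
Let $M$ be a CGHM Minkowski, anti-de Sitter or de Sitter manifold with particles. Then $M$ has a unique foliation by constant mean curvature surfaces orthogonal to the singular lines. The mean curvature of the leaves increases towards the future and ranges over $(-\infty,0)$, $\R$ and $(-\infty,-1)$ respectively. Every closed space-like $H$-surface orthogonal to the singular lines is a leaf.
\end{teo}

The proof in \cite{CT} has two separate parts. In the anti-de Sitter and de Sitter cases it starts from the foliations by constant Gauss curvature surfaces constructed by Chen and Schlenker \cite{CSAdS,CSdS}. In the flat case it builds a homeomorphism onto the deformation space of these spacetimes, using the classification of Bonsante and Seppi \cite{BS} and the theory of harmonic and minimal Lagrangian maps between cone surfaces.

We use none of these tools, and we need no description of the convex core or of the initial singularity. Beyond textbook causality and elliptic theory, we quote two general facts: the uniqueness of maximal extensions, which is also used in \cite{CT}, and Gerhardt's existence theorem between barriers in a \emph{smooth} spacetime.

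The idea is the following. Write $H=-\ct\sigma$ with $\sigma\in(0,L)$, where
\[
(\ct\sigma,L)=(1/\sigma,\infty),\qquad(\cot\sigma,\pi),\qquad(\coth\sigma,\infty)
\]
in the three cases. The maximum principle bounds the principal curvatures of an $H$-surface in terms of $H$ alone. Hence its normal flow is defined for an explicit time, and the equidistant surfaces are barriers for other values of $H$. For surfaces with good behaviour at the particles, which we call admissible, this gives:

\begin{prop}\label{step}
If $M$ contains an admissible surface of constant mean curvature $-\ct\sigma$, then it contains one of constant mean curvature $-\ct\sigma'$ whenever
\[
\frac{\sigma}{2}<\sigma'<\frac{L+\sigma}{2}\ .
\]
\end{prop}

One leaf thus yields all the others, and a first leaf is obtained from the convex Cauchy surface.

Several ingredients are borrowed. The curvature bound is classical; see \cite{KS} for maximal surfaces and \cite[Section 3.1]{CT} for the flat case. The times at which our normal flow must stop are those at which \cite{CT} finds surfaces of constant Gauss curvature. Equidistant surfaces are used as barriers in \cite{And} and \cite{BBZ11}. Smoothing the particles in order to apply Gerhardt's theorem is the method by which Toulisse \cite{Tou} found the maximal surface in the anti-de Sitter case, and our gradient estimate is that of Bartnik \cite{Bar} and Gerhardt \cite{Ger83,Ger00}. Our contribution is the iteration in Proposition~\ref{step}, together with an elementary treatment of the singular lines that makes it work.

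\subsection*{Outline of the paper}
Section~\ref{models} fixes the definitions and describes the normal flow. Section~\ref{comparison} contains two comparison lemmas. In Section~\ref{barriers} we find an $H$-surface between two equidistant barriers. The leaves are constructed in Section~\ref{leaves}, and Theorem~\ref{main} is proved in Section~\ref{foliation}.

\section{Geometric models}\label{models}

In this section we recall the setting of \cite{CT} and introduce the class of surfaces we work with. We write $\kappa=0,-1,1$ for the curvature of Minkowski, anti-de Sitter and de Sitter space, and accordingly
\[
(\sn t,\cs t)=(t,1),\qquad(\sin t,\cos t),\qquad(\sinh t,\cosh t)\ .
\]
Then $\ct=\cs/\sn$ is decreasing on $(0,L)$, and $\ct'=\kappa-\ct^2=-1/\sn^2$.

\subsection{CGHM manifolds with particles}
Let $X$ be the model space of curvature $\kappa$. Gluing the two sides of a wedge of angle $\theta$ around a time-like geodesic of $X$ gives the local model $X_\theta$ of a particle. A \emph{manifold with particles} is a time-oriented Lorentzian manifold locally isometric to $X$ or to some $X_\theta$.

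Space-like surfaces are closed, connected and embedded. They are smooth outside the singular lines, and are graphs near their singular points. Such a surface $S$ is \emph{orthogonal} to a singular line at $p$ if the causal distance from $q\in S$ to the totally geodesic plane $P$ orthogonal to the line at $p$ is $o(d_S(p,q))$. It is a \emph{Cauchy surface} if every inextensible causal curve meets it exactly once.

Let $I$ be the induced metric of $S$, $N$ its future unit normal, $D$ the ambient connection and $E$ the identity. We set
\[
A=DN,\qquad h=\tfrac12\tr A\ .
\]
We call $h$ the \emph{expansion}, and the eigenvalues of $A$ the principal curvatures. The shape operator and mean curvature of \cite{CT} are $B=-A$ and $H=-h$. The Gauss equation reads $K=\kappa-\det A$. As in \cite[Section 2.5]{CT}, a strictly future-convex surface has $A>0$ at every regular point. No bound on $A$ near the singular points is assumed.

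Fix a closed oriented surface $\Sigma$, points $p_i\in\Sigma$ and angles $\theta_i\in(0,\pi)$. We keep the standing assumption of \cite{CT},
\[
\chi(\Sigma,\bm\theta)=\chi(\Sigma)+\sum_i\Big(\frac{\theta_i}{2\pi}-1\Big)<0\ .
\]

\begin{defi}
A manifold with particles $M\cong\Sigma\times\R$, with angle $\theta_i$ along $\{p_i\}\times\R$, is \emph{CGHM} if:
\begin{itemize}
\item it has a strictly future-convex Cauchy surface orthogonal to the singular lines;
\item every \emph{Cauchy extension} of $M$, that is, every isometric embedding into a manifold with particles sending a Cauchy surface to a Cauchy surface, is onto.
\end{itemize}
\end{defi}

From now on $M$ is CGHM. Maximality enters through the theorem of Choquet-Bruhat and Geroch \cite{CBG}. For its version with particles see \cite[Proposition 6.24]{BBS}, and also \cite{BS,Bru} and \cite[Proposition 4.3]{CSdS} for the flat and de Sitter cases.

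\begin{teo}\label{CBG}
A manifold with particles $W$ having a closed Cauchy surface has a Cauchy extension in which every Cauchy extension of $W$ embeds, compatibly with the inclusions of $W$.
\end{teo}

We will often move a Cauchy surface along time-like curves to another space-like surface. The result is again a Cauchy surface, because causal curves cross it in one direction only and inextensible ones leave every compact set.

\subsection{Surfaces near a singular line}
Fix a point $p$ on a singular line of angle $\theta$, and $c\in\R$. Through $p$ there passes a disc of revolution with $A=cE$. Its metric
\[
k=dr^2+f(r)^2d\phi^2,\qquad\phi\in\R/\theta\Z,\qquad f(r)=r+O(r^3),
\]
has constant curvature $\kappa-c^2$. In normal coordinates based on this disc, the metric of $M$ is
\begin{equation}\label{chart}
g=-dt^2+a^2k=a^2(-ds^2+k),\qquad a=\cs t+c\sn t,\quad ds=dt/a\ .
\end{equation}
We call this the \emph{chart} $(p,c)$. A dot denotes $d/ds$, so that $a=1$ and $\dot a=c$ at $s=0$. For a space-like graph $s=v(x)$, put $\nu=(1-|\nabla v|^2)^{-1/2}$, with derivatives and norms taken for $k$. Then
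\begin{equation}\label{graph}
A=\frac{\nu}{a}\Big((k-dv^2)^{-1}\nabla^2v+\frac{\dot a}{a}E\Big),\qquad
2ha=\dv(\nu\nabla v)+2\nu\frac{\dot a}{a}\ ,
\end{equation}
where $a$ and $\dot a$ are evaluated at $s=v$. If the graph is orthogonal to the singular line at $p$, then $v=o(r)$. Indeed $d_S(p,\cdot)=O(r)$, and $P$ is the graph of a function that is $O(r^2)$.

\begin{defi}
A Cauchy surface is \emph{admissible} if each of its singular points $p$ has a chart $(p,c)$ in which the surface is a graph $s=v$ with
\[
|v|+r|\nabla v|+r^2|\nabla^2v|=o(r^2)\ .
\]
It is \emph{round} if moreover $v=0$ near each such $p$.
\end{defi}

An admissible surface is orthogonal to the singular lines. By \eqref{graph}, its principal curvatures extend continuously to $p$, with value $c$. The condition at $p$ holds for any surface of revolution whose counterpart in $X$ is smooth.

An admissible surface can be \emph{rounded}: multiply $v$ by $\zeta(r/\epsilon)$, where $\zeta=0$ near $0$ and $\zeta=1$ on $[1,\infty)$. By \eqref{graph}, the principal curvatures of the resulting round surfaces converge uniformly to the original ones as $\epsilon\to0$.

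\subsection{The normal flow}
Let $S$ be admissible. An interval containing $0$ is \emph{focal-free} if $\cs t+\mu\sn t>0$ for all $t$ in it and all principal curvatures $\mu$ of $S$. On such an interval we define
\begin{equation}\label{flow}
\mu_t=\frac{\kappa\sn t+\mu\cs t}{\cs t+\mu\sn t}\ ,
\end{equation}
and we let $h_t\colon S\to\R$ be the mean of the two values of $\mu_t$. Then
\begin{equation}\label{riccati}
\frac{d\mu_t}{dt}=\kappa-\mu_t^2\ ,\qquad\frac{dh_t}{dt}\le\kappa-h_t^2\ .
\end{equation}

\begin{lemma}\label{slab}
Let $S$ be round and let $(t_1,t_2)$ be focal-free. Then the normal flow embeds in $M$ the slab $W=S\times(t_1,t_2)$ with metric
\[
-dt^2+I_t,\qquad I_t=I\big((\cs t\,E+\sn t\,A)\,\cdot\,,(\cs t\,E+\sn t\,A)\,\cdot\,\big)\ .
\]
The slices of $W$ are round Cauchy surfaces with principal curvatures $\mu_t$.
\end{lemma}

\begin{proof}
This metric has curvature $\kappa$ by the Gauss--Codazzi equations, and it has the form \eqref{chart} near the singular points of $S$. So $W$ is a manifold with particles. Its slices are round Cauchy surfaces, with principal curvatures \eqref{flow}. Both $W$ and $M$ are Cauchy extensions of a thin slab around $S$, so both embed in the extension given by Theorem~\ref{CBG}. Since $M$ is maximal, that extension is $M$.
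\end{proof}

In the de Sitter case we will only apply this lemma when $A>0$. One can then take $t_2=\infty$, so that $W$ is convex and future complete, as in \cite{CSdS}.

\section{Comparison of space-like surfaces}\label{comparison}

This section extends two classical comparison arguments across the singular lines. It uses only global hyperbolicity, so the time orientation may be reversed.

\subsection{Tangent surfaces}

\begin{lemma}\label{touch}
Let $S$ be admissible. Let $S'$ be a space-like surface orthogonal to the singular lines, with constant expansion $h'$, and let $p\in S\cap S'$. If $S'\subset J^-(S)$, then $h'\le h_S(p)$. If $S'\subset J^+(S)$, then $h'\ge h_S(p)$.
\end{lemma}

\begin{proof}
It is enough to prove the first statement, which is standard if $p$ is regular. If $p$ is singular, use the chart $(p,c)$ with $c=h_S(p)$. There $S'$ is a graph $s=w$ with $w=o(r)$ and $w\le o(r^2)$. Fix $\delta>0$ and a disc on which $w\le\delta r^2/2$. For small $\epsilon>0$, the function $w-\delta r^2+\epsilon r$ is positive near $r=0$ for $r>0$, and is non-positive for $r\ge2\epsilon/\delta$. So it has a maximum with $0<r<2\epsilon/\delta$. As $\epsilon\to0$, at this maximum we have $w\to0$ and $\nabla w\to0$. Since $\nabla^2r\ge0$, we also have
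\[
\nabla^2w\le\delta\nabla^2(r^2)=(2\delta+o(1))\,k\ .
\]
By \eqref{graph}, $h'\le c+2\delta$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Distance between surfaces}
Let $d(Y,Z)$ be the supremum of the lengths of future-directed causal curves from $Y$ to $Z$, or $0$ if there are none. Suppose that one of $Y,Z$ is a Cauchy surface and the other is compact. Then $d(Y,Z)$ is finite, and it is attained when positive. The usual limit curve argument (\cite[Chapter 14]{ON}) applies, because in the charts \eqref{chart} causal curves are uniformly Lipschitz and their length $\int(1-a^2|dx/dt|^2)^{1/2}dt$ is upper semicontinuous.

The next lemma is the second variation argument of Hawking and of Brill and Flaherty \cite{BF}.

\begin{lemma}\label{dist}
Let $S$ and $S'$ be admissible, with $h_S\le\ct\sigma$ and $h_{S'}\ge\ct\sigma'$ for some $\sigma,\sigma'\in(0,L)$. Let $q$ be a regular point. Then
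\[
d(S,S')\le\max(\sigma'-\sigma,0),\qquad d(q,S')\le\sigma',\qquad d(S,q)\le L-\sigma\ .
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a longest curve from $S$ to $S'$, of length $\ell>0$. We claim that $\gamma$ either avoids the singular lines or lies in one of them. By \eqref{chart}, a longest curve between two points near a singular line projects to a shortest path of $k$. It is therefore a geodesic segment in a wedge of angle at most $\theta/2$. This wedge is convex in $X$, so a segment that meets its edge at an interior point lies in the edge. Next, suppose that $\gamma$ reaches a singular line only at an endpoint. It arrives there in a radial half-plane, obliquely to the line. The surface is orthogonal to the line, so sliding the endpoint outwards lengthens $\gamma$. This is impossible, and the claim follows.

Thus $\gamma$ is a time-like geodesic orthogonal to $S$ and $S'$. Let $e$ be a parallel unit normal field along $\gamma$, and let $\varphi\ge0$ be a smooth function. The second variation of length in the direction $\varphi e$ gives
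\[
\int_0^\ell(\varphi'^2+\kappa\varphi^2)\,dt+\varphi(0)^2g(A_Se,e)-\varphi(\ell)^2g(A_{S'}e,e)\ge0\ .
\]
If $\gamma$ lies in a singular line, we make the variation in a radial half-plane. This half-plane is totally geodesic, and $S$, $S'$ cut it along $C^2$ curves with curvatures $h_S$, $h_{S'}$ at the ends of $\gamma$. In both cases, averaging over $e$ yields
\[
\int_0^\ell(\varphi'^2+\kappa\varphi^2)\,dt+\varphi(0)^2\ct\sigma-\varphi(\ell)^2\ct\sigma'\ge0\ .
\]
Take for $\varphi$ the positive first eigenfunction of this quadratic form. Its eigenvalue is then non-negative, so $y=\varphi'/\varphi$ satisfies
\[
y'\le\kappa-y^2,\qquad y(0)=\ct\sigma,\qquad y(\ell)=\ct\sigma'\ .
\]
Hence $\sigma+\ell<L$ and $\ct\sigma'\le\ct(\sigma+\ell)$, that is, $\ell\le\sigma'-\sigma$.

For a longest curve from $q$ to $S'$, the same argument with the condition $\varphi(0)=0$ gives $y(t)\le\ct t$, so $\ell\le\sigma'$. The last inequality has content only for $\kappa=-1$. There it follows by reversing time, as $-\cot\sigma=\cot(\pi-\sigma)$.
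\end{proof}

\section{$H$-surfaces between barriers}\label{barriers}

The aim of this section is the following existence result.

\begin{prop}\label{exist}
Let $S$ be admissible and let $[t_-,t_+]$ be focal-free. If a constant $h$ satisfies $h_{t_-}>h>h_{t_+}$ on $S$, then $M$ contains an admissible surface of constant expansion $h$.
\end{prop}

We deduce it from the smooth case, due to Gerhardt (\cite{Ger83}, \cite[Theorem 2.2]{Ger00}), which we state with our sign convention.

\begin{teo}\label{gerhardt}
Let $S_-$ and $S_+$ be disjoint, smooth, closed, connected, space-like Cauchy surfaces in a smooth spacetime, with $S_-$ in the past of $S_+$. If a constant $h$ satisfies $h_{S_-}\ge h\ge h_{S_+}$, then the closed region between them contains a smooth space-like graph over $S_-$ of constant expansion $h$.
\end{teo}

We also use the interior estimates of \cite[Chapters 6 and 13]{GT}. As long as a graph of constant expansion stays uniformly space-like, its equation is uniformly elliptic, and these estimates bound all its derivatives locally.

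\subsection{Behaviour at a singular line}

\begin{lemma}\label{regular}
In the chart $(p,h)$, let $s=v$ be a graph through $p$, smooth outside $p$, with constant expansion $h$. Suppose that $\sup|\nabla v|<1$ and $\int|A|^2<\infty$. Then there is $\alpha>2$ such that
\[
|v|+r|\nabla v|+r^2|\nabla^2v|=O(r^\alpha)\ .
\]
\end{lemma}

\begin{proof}
Since $a=1$ and $\dot a=h$ at $s=0$, and $v=O(r)$, Equation \eqref{graph} reads
\begin{equation}\label{pde}
\dv(\nu\nabla v)+2\frac{\dot a}{a}\,\frac{\nu^2}{1+\nu}\,|\nabla v|^2=F,\qquad F=2\Big(ha-\frac{\dot a}{a}\Big)(v)=O(r)\ .
\end{equation}
Let $D_r$ be the disc of radius $r$ about $p$.

\emph{Step 1: the gradient tends to zero.} Consider $v_\rho(r,\phi)=\rho^{-1}v(\rho r,\phi)$ on the annulus $1/2<r<2$, with the rescaled metric, which tends to that of a flat cone as $\rho\to0$. The interior estimates bound $v_\rho$ in every $C^m$. By \eqref{graph} we have $|\nabla^2v|\le C(1+|A|)$, so
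\[
\int|\nabla^2v_\rho|^2\le\int_{D_{2\rho}}|\nabla^2v|^2\longrightarrow0\ .
\]
The gradient of any limit of the $v_\rho$ is therefore parallel. It vanishes, because the holonomy of the annulus is a non-trivial rotation. Hence $\nabla v\to0$ and $\nu\to1$ at $p$.

\emph{Step 2: decay of the energy.} We follow Piccinini and Spagnolo \cite{PS}. Since $\theta<\pi$, we can choose $\alpha$ with $2<\alpha<\min(2\pi/\theta,5/2)$. Let $\En(r)=\int_{D_r}|\nabla v|^2$, and let $m$ be the mean of $v$ on $\partial D_r$. Multiply \eqref{pde} by $v-m$, which is $O(r)$, and integrate over $D_r$. There is no contribution from $p$, because $\nabla v$ is bounded. We get
\[
\En\le\int_{\partial D_r}\nu\,|v-m|\,|\partial_rv|+Cr\En+Cr\int_{D_r}|v-m|\ .
\]
The circle $\partial D_r$ has length $\theta f(r)$. By Wirtinger's inequality, the first term on the right is at most $(1+o(1))\frac{\theta r}{4\pi}\En'$. By Poincar\'e's inequality, the last is at most $Cr^3\En^{1/2}\le Cr\En+Cr^5$. So for small $r$,
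\[
\En\le\frac{r}{2\alpha}\En'+Cr^5,\qquad\text{that is,}\qquad(r^{-2\alpha}\En)'\ge-Cr^{4-2\alpha}\ .
\]
As $r^{4-2\alpha}$ is integrable at $0$, it follows that $\En=O(r^{2\alpha})$.

\emph{Step 3: pointwise decay.} Regard the rescaled form of \eqref{pde} as a linear equation for $v_\rho$ with no term of order zero. By Step 1, its coefficients are bounded in every $C^m$, and its right-hand side is $O(\rho^2)$ in $C^1$. By Step 2, $\nabla v_\rho$ is $O(\rho^{\alpha-1})$ in $L^2$. The linear interior estimates, applied to $v_\rho$ minus its mean, give $|\nabla v_\rho|+|\nabla^2v_\rho|=O(\rho^{\alpha-1})$ on the circle $r=1$. These are the required bounds on $\nabla v$ and $\nabla^2v$, and the bound on $v$ follows by integration.
\end{proof}

\subsection{Smoothing the particles}
The hypotheses of Proposition~\ref{exist} survive a small uniform change of the principal curvatures, so we may assume that $S$ is round. By Lemma~\ref{slab}, $M$ contains a slab $W$ slightly larger than $S\times[t_-,t_+]$. Near each singular line its metric is $-dt^2+a(t)^2k$. There we replace $k$ by
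\[
k_\epsilon=\psi_\epsilon(r)^2dr^2+f(r)^2d\phi^2\ ,
\]
where $\psi_\epsilon$ is smooth and non-decreasing, equal to $\theta/2\pi$ near $0$ and to $1$ for $r\ge\epsilon$. The metric $k_\epsilon$ is smooth at $r=0$, and $k_\epsilon\le k$. Its curvature
\[
K_\epsilon=\frac{\kappa-c^2}{\psi_\epsilon^2}+\frac{f'\psi_\epsilon'}{f\psi_\epsilon^3}
\]
is bounded from below independently of $\epsilon$.

We obtain a smooth Lorentzian metric $g_\epsilon$ on $W$, for which the slices are Cauchy surfaces and still have expansion $h_t$. Theorem~\ref{gerhardt} provides a graph $S_\epsilon\subset S\times[t_-,t_+]$ of constant expansion $h$ for $g_\epsilon$. Let $N$ be its normal, $T=\partial_t$ and $\nu=-g_\epsilon(N,T)$.

\begin{lemma}\label{gradient}
Both $\max\nu$ and $\int_{S_\epsilon}|A|^2$ are bounded independently of $\epsilon$.
\end{lemma}

\begin{proof}
We follow \cite{Bar,Ger00}, checking that only a lower bound on $K_\epsilon$ is needed. Here $\nabla$ and $\Delta$ refer to $S_\epsilon$, and all constants are independent of $\epsilon$.

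Let $Q=g_\epsilon(DT,\cdot)$. Near a singular line,
\[
Q=\frac{a'(t)}{a(t)}\,(g_\epsilon+dt^2),\qquad D(dt)=-Q,\qquad\Ric=2\kappa g_\epsilon+(K_\epsilon-\kappa+c^2)\,k_\epsilon\ ,
\]
and elsewhere $g_\epsilon=g$. So $Q$ and $DQ$ are uniformly bounded for the Riemannian metric $g_\epsilon+2dt^2$. In that metric, $N$ and the unit tangent vectors of $S_\epsilon$ have length at most $\sqrt2\,\nu$. We have $\nabla t=\nu N-T$ and $|\nabla t|^2=\nu^2-1$, and hence $\Ric(\nabla t,N)\ge-C\nu^3$.

Differentiating along $S_\epsilon$ gives
\begin{equation}\label{first}
d\nu=I(A\nabla t,\cdot)-Q(\cdot,N),\qquad\nabla^2t=\nu I(A\,\cdot,\cdot)-Q\ .
\end{equation}
Since $h$ is constant, the Codazzi equation gives $\dv A=\Ric(\cdot,N)$. Taking the divergence of $d\nu$ in an orthonormal frame $(e_1,e_2)$, we find
\[
\Delta\nu=\nu|A|^2+\Ric(\nabla t,N)-2hQ(N,N)-\sum_i\big(2Q(Ae_i,e_i)+(D_{e_i}Q)(e_i,N)\big)\ .
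\]
Therefore
\begin{equation}\label{second}
\Delta\nu\ge\nu|A|^2-C\nu^2|A|-C\nu^3\ge\tfrac34\nu|A|^2-C'\nu^3\ .
\end{equation}

Let $\Lambda$ be large, and suppose that $\nu\ge2$ at a maximum point of $\log\nu+\Lambda t$. There $\nabla\nu=-\Lambda\nu\nabla t$ and $|\nabla t|\ge\nu/2$. By \eqref{first}, one principal curvature has absolute value at least $(\Lambda-C)\nu$. So does the other, after increasing $C$, since their sum is $2h$. Thus $|A|^2\ge2(\Lambda-C)^2\nu^2$. Also $|\Delta t|\le C\nu^2$ by \eqref{first}. With \eqref{second}, this gives
\[
0\ge\frac{\Delta\nu}{\nu}-\Lambda^2|\nabla t|^2+\Lambda\Delta t\ge\Big(\tfrac32(\Lambda-C)^2-\Lambda^2-C\Lambda-C'\Big)\nu^2\ ,
\]
which is false for a large $\Lambda$ independent of $\epsilon$. So $\nu\le2e^{\Lambda(t_+-t_-)}$ everywhere. Finally, the area of $S_\epsilon$ is uniformly bounded, and integrating \eqref{second} bounds $\int|A|^2$.
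\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
By Lemma~\ref{gradient} and the inequality $k_\epsilon\le k$, the graphs $S_\epsilon$ are uniformly space-like for $g$. A subsequence converges uniformly, and smoothly outside the singular lines. The limit is a uniformly space-like graph in $W$, hence a Cauchy surface of $M$, and it has constant expansion $h$. By Fatou's lemma it satisfies $\int|A|^2<\infty$. By Lemma~\ref{regular} it is admissible.
\end{proof}

\section{Existence of the leaves}\label{leaves}

In this section we prove:

\begin{teo}\label{all}
For every $\sigma\in(0,L)$, the manifold $M$ contains an admissible surface $S_\sigma$ of constant expansion $\ct\sigma$.
\end{teo}

\subsection{A first $H$-surface}
We begin by improving the given convex surface.

\begin{lemma}\label{start}
$M$ contains a round surface $S^0$ with $A>0$ and $\det A>\kappa$ at every point.
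\end{lemma}

\begin{proof}
Let $S$ be a strictly future-convex Cauchy surface orthogonal to the singular lines, and let $p$ be one of its singular points. The projective model of $X$ centred at $p$ gives coordinates $(x,z)$ near $p$, with $x$ in a flat cone, in which geodesics are straight and $P=\{z=0\}$. In these coordinates $S$ is a graph $z=u(x)$, with $u=o(|x|)$ and $\nabla^2u>0$ for $x\neq0$. Restricting to rays shows that $u>0$ for $x\ne0$.

Fix a small disc about $p$. For small $\delta>0$, the function $u_1=\delta(1+|x|^2)$ has a space-like graph, exceeds $u$ at the centre, and is less than $u$ on the boundary. In the disc, replace $u$ by the smoothed maximum
\[
\tfrac12\big(u+u_1+\eta(u-u_1)\big)\ ,
\]
where $\eta$ is smooth, convex, and equal to the absolute value outside a small interval about $0$. The new function equals $u_1$ near the centre and $u$ near the boundary. Its gradient is a convex combination of $\nabla u$ and $\nabla u_1$, and its Hessian is at least the same combination of their Hessians. The space-like slopes at a point form an open convex set, so its graph is space-like if the interval is small enough. Doing this at each singular point and rounding, we get a round surface $S$ with $A>0$ everywhere. This proves the lemma for $\kappa\le0$.

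Let $\kappa=1$. By the Gauss equation, we need a surface with $A>0$ and $K<0$. We obtain it by a conformal change at infinity, as in the construction of Epstein surfaces \cite{Eps}. By Lemma~\ref{slab}, $M$ contains $S\times[0,\infty)$. The metrics $e^{-2t}I_t$ converge smoothly to
\[
I_\infty=\tfrac14I\big((E+A)\,\cdot\,,(E+A)\,\cdot\,\big)\ ,
\]
which is a constant multiple of $k$ near each singular point. Let $K_\infty$ be its curvature. The mean $\bar K$ of $K_\infty$ is negative, by the Gauss--Bonnet formula \cite{Tro} and the assumption $\chi(\Sigma,\bm\theta)<0$.

Solve $\Delta w=K_\infty-\bar K$ in $H^1(S,I_\infty)$. Near a singular point the right-hand side is constant. So $w$ is there the sum of a smooth function of $r^2$ and a harmonic function $w_1$ of finite energy with mean zero on circles. By Fourier expansion,
\[
|w_1|+r|\nabla w_1|=O(r^{2\pi/\theta})=o(r^2)\ .
\]
Cutting off $w_1$ in a small disc therefore changes $\Delta w$ arbitrarily little. We obtain a function $w$ that is a smooth function of $r^2$ near each singular point, and for which the curvature $e^{-2w}(K_\infty-\Delta w)$ of $e^{2w}I_\infty$ is negative.

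Consider the graph $t=t_0+w$ as $t_0\to\infty$. Its induced metric, multiplied by $e^{-2t_0}$, converges smoothly to $e^{2w}I_\infty$. Its operator $A$ tends to $E$, since $\mu_t\to1$ and the first two derivatives of $w$ tend to zero in the norm of $I_{t_0}$. These limits are uniform near the singular points, where the graph comes from a smooth surface of revolution in $X$. For large $t_0$ the graph is thus admissible, with $A>0$ and $K<0$. It remains to round it.
\end{proof}

Put $h_*=\max(\kappa,0)$, which is the limit of $\ct t$ as $t\to L/2$. The conditions $A>0$ and $\det A>\kappa$ imply $h>h_*$.

\begin{cor}\label{one}
For some $\sigma\in(0,L)$, $M$ contains an admissible surface of constant expansion $\ct\sigma$.
\end{cor}

\begin{proof}
Choose $\sigma$ with $h_*<\ct\sigma<\min h_{S^0}$. The interval $[0,L/2)$ is focal-free for $S^0$, and \eqref{flow} gives $\mu_t<\ct t$ for $0<t<L/2$. So $h_{t_+}<\ct\sigma$ for $t_+$ close enough to $L/2$. Apply Proposition~\ref{exist} with $t_-=0$.
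\end{proof}

\subsection{From one $H$-surface to all of them}

\begin{lemma}\label{bound}
An admissible surface of constant expansion $h=\ct\sigma$ has principal curvatures $h\pm\lambda$ with $0\le\lambda\le1/\sn\sigma$.
\end{lemma}

\begin{proof}
The function $\lambda$ is continuous and vanishes at the singular points. Unless it is identically zero, it has a positive maximum at a regular point. By the Codazzi equation, the traceless part of the second fundamental form is the real part of a holomorphic quadratic differential $\Phi$. In a conformal coordinate with $I=e^{2u}|dz|^2$, we have $\lambda=e^{-2u}|\Phi|$. At the maximum, therefore,
\[
0\ge\Delta\log\lambda=2K=2(\kappa-h^2+\lambda^2)\ ,
\]
and $h^2-\kappa=1/\sn^2\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
Let $S$ be admissible, with constant expansion $\ct\sigma$. By Lemma~\ref{bound}, each principal curvature $\mu$ satisfies
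\[
\cs t+\mu\sn t\ge\frac{\sn(\sigma+t)-|\sn t|}{\sn\sigma}>0\qquad\text{for}\quad-\frac\sigma2<t<\frac{L-\sigma}{2}\ .
\]
So this interval is focal-free. Choose in it $t_-<0<t_+$ with $\sigma+t_-<\sigma'<\sigma+t_+$. Integrating \eqref{riccati} backwards and forwards from $h_0=\ct\sigma$ gives
\[
h_{t_-}\ge\ct(\sigma+t_-)>\ct\sigma'>\ct(\sigma+t_+)\ge h_{t_+}\ ,
\]
and Proposition~\ref{exist} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Start from Corollary~\ref{one} and iterate Proposition~\ref{step}. The iterates of $\sigma\mapsto\sigma/2$ tend to $0$, and those of $\sigma\mapsto(L+\sigma)/2$ tend to $L$.
\end{proof}

\section{The foliation}\label{foliation}

Choose a surface $S_\sigma$ as in Theorem~\ref{all} for each $\sigma\in(0,L)$. Theorem~\ref{main} follows from the next two propositions, since $H=-\ct\sigma$ is increasing in $\sigma$ and has the stated range.

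\begin{prop}\label{foliate}
The surfaces $S_\sigma$ foliate $M$, and $\sigma$ increases towards the future.
\end{prop}

\begin{proof}
\emph{The surfaces are ordered.} Let $\sigma<\sigma'$. Lemma~\ref{dist} gives $d(S_{\sigma'},S_\sigma)=0$, so $S_\sigma\subset J^-(S_{\sigma'})$. A common point would give $\ct\sigma\le\ct\sigma'$ by Lemma~\ref{touch}, which is false. Hence $S_\sigma\subset I^-(S_{\sigma'})$.

\emph{Every point $p$ is in the future of some $S_\sigma$.} Otherwise, take a regular point $q\in I^-(p)$. Lemma~\ref{dist} then gives $0<d(q,p)\le d(q,S_\sigma)\le\sigma$ for all $\sigma$, which is absurd.

\emph{Every point $p$ is in the past of some $S_\sigma$.} For $\kappa=-1$ the argument is the same, using $d(S_\sigma,q)\le\pi-\sigma$. For $\kappa\ge0$, consider the slices $S^t$, $t\ge0$, of the slab based on the surface $S^0$ of Lemma~\ref{start}. Their principal curvatures are positive by \eqref{flow}. By \eqref{riccati},
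\[
\frac{d}{dt}(\det A-\kappa)=-2h_t(\det A-\kappa)\ ,
\]
so they also satisfy $\det A>\kappa$, and thus $h_t>h_*$. Fix $t>d(S^0,p)$, so that $p\in I^-(S^t)$, and choose $\sigma$ with $\ct\sigma\le\min h_t$. Lemma~\ref{dist} gives $d(S_\sigma,S^t)=0$, and hence $p\in I^-(S_\sigma)$.

\emph{Every point $p$ lies on some $S_\sigma$.} By the previous steps,
\[
\tau=\tau(p)=\inf\{\sigma\ :\ p\in I^-(S_\sigma)\}
\]
belongs to $(0,L)$. If $p\in I^+(S_\tau)$, then Lemma~\ref{dist} gives
\[
0<d(S_\tau,p)\le d(S_\tau,S_\sigma)\le\sigma-\tau\qquad\text{for all }\sigma>\tau\ .
\]
If $p\in I^-(S_\tau)$, it gives $0<d(p,S_\tau)\le\tau-\sigma$ for all $\sigma<\tau$. Both are impossible, so $p\in S_\tau$.

The function $\tau$ is continuous, because the sets $\{\tau<\sigma\}=I^-(S_\sigma)$ and $\{\tau>\sigma\}=I^+(S_\sigma)$ are open. Finally, patch local fields $\partial_t$ into a time-like vector field tangent to the singular lines. Each of its orbits meets each $S_\sigma$ exactly once. Projection along the orbits, together with $\tau$, is then a continuous bijection $M\to S^0\times(0,L)$. By invariance of domain it is a homeomorphism, and it takes the surfaces $S_\sigma$ to the slices.
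\end{proof}

\begin{prop}
Every closed space-like surface $S'$ of constant expansion that is orthogonal to the singular lines is one of the surfaces $S_\sigma$.
\end{prop}

\begin{proof}
Let $h'$ be the expansion of $S'$, and let $\sigma_-\le\sigma_+$ be the minimum and maximum of $\tau$ on $S'$. Then $S'$ touches $S_{\sigma_-}$ from the future and $S_{\sigma_+}$ from the past. By Lemma~\ref{touch},
\[
\ct\sigma_-\le h'\le\ct\sigma_+\ .
\]
Since $\ct$ is decreasing, $\sigma_-=\sigma_+$. So the closed surface $S'$ is contained in a leaf, and equals it.
\end{proof}

\begin{remark}
The leaves close to a given one are obtained from Proposition~\ref{exist} in a single slab, and the bound of Lemma~\ref{gradient} is locally uniform in $h$. By the interior estimates, $S_\sigma$ therefore depends continuously on $\sigma$ in the $C^\infty$ topology on compact sets outside the singular lines.
\end{remark}

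\end{document}
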